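\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{SDP}[theorem]{SDP}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
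\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mass}{mass}

\title{The Approximation Threshold for the Spectral Gap\\ of the Hypergraph Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Louis, Tang and Zhang defined a non-linear Laplacian for hypergraphs whose second
eigenvalue $\gamma_2$ satisfies Cheeger's inequality. They approximated $\gamma_2$, and every
higher procedural minimizer, within a factor $O(\log r)$, where $r$ is the largest size of a
hyperedge. They showed that this order is optimal if the Small-Set Expansion Hypothesis holds.

We remove the hypothesis and determine the leading constant. The factor $2\ln r+3$ can be achieved
in polynomial time. For every $\eta>0$ and all large $r$, the factor $(2-\eta)\ln r$ is NP-hard,
even on $r$-uniform hypergraphs. Both statements hold for the $k$-th procedural minimizer, for
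every $k\ge2$.
\end{abstract}

\section{Introduction}

The second eigenvalue of the normalized Laplacian of a graph controls its expansion, and can be
computed efficiently. Louis~\cite{Lou15} and Chan, Louis, Tang and Zhang~\cite{CLTZ18} found a
counterpart for an edge-weighted hypergraph $H=(V,E,w)$. Their Laplacian is non-linear, and its
second eigenvalue is
\[
\gamma_2=\min_{0\ne f\perp_w\one}\
\frac{\sum_{e\in E}w_e\max_{u,v\in e}(f_u-f_v)^2}{\sum_{v\in V}w_vf_v^2}.
\]
It bounds the expansion $\phi_H$ through $\gamma_2/2\le\phi_H\le2\sqrt{\gamma_2}$, and it governs
the mixing time of the associated diffusion.

The price of non-linearity is computational. If hyperedges have at most $r$ vertices, then
$\gamma_2$ can be approximated within $384\log r$ \cite[Section~8]{CLTZ18}. Under the Small-Set
Expansion Hypothesis (SSEH) of~\cite{RS10}, it cannot be approximated within $c\log r$, for an
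unspecified constant $c>0$ \cite[Theorem~7.4]{CLTZ18}. This leaves two questions: whether the
hypothesis is needed, and what the correct constant is.

Our main contribution answers both. Unless $\mathrm P=\mathrm{NP}$, the best polynomial-time
approximation factor is $(2+o(1))\ln r$.

\subsection{Related Work}

The lower bound in~\cite{CLTZ18} comes from the SSEH-hardness of vertex expansion, proved by Louis,
Raghavendra and Vempala~\cite{LRV13}. Yoshida~\cite{Yos19} extended the semidefinite approach to
submodular transformations, and Lau, Tung and Wang~\cite{LTW23} studied it through reweighted
eigenvalues. Farhadi, Louis, Singh and Tetali~\cite{FLST20} proved that the related graph parameter
$\lambda_\infty$ is NP-hard to compute exactly. We know of no earlier hardness of approximation
for $\gamma_2$ that avoids SSEH.

We pass through a covering problem of the kind studied by Khot~\cite{Kho06} and by Khot and
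Saket~\cite{KS16}, whose reductions take subexponential time. Recent preprints give
constant-factor hardness for uniform sparsest cut~\cite{Ope26} and for Densest
$k$-Subgraph~\cite{DkS26}. A constant-factor gap for cuts does not by itself give a gap for
$\gamma_2$, because Cheeger's inequality loses a square root. Our covering gap is close in nature
to these results, and it serves here only as a tool. We prove it directly and use none of them.

Several ideas are borrowed. Symmetrized products appear in the reduction of Raghavendra, Steurer
and Tulsiani~\cite{RST12}. Parity checks on lines that look random to every large set are the idea
behind Khot's PCP~\cite{Kho06}. We recall from work of Mao on Cayley complexes~\cite{Mao26} the
idea that an algebraic curve supplies expanding directions along which very many functions are
affine. Our local correction argument combines those of~\cite{RS96} and~\cite{DELLM22}. Our
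certificate of vanishing on a cube follows~\cite{BS08,ABSSW25}.

\section{Notation}

A hypergraph $H=(V,E,w)$ has positive rational edge weights, and a vertex has weight
$w_v:=\sum_{e\ni v}w_e>0$. Its \emph{rank} is the largest size of a hyperedge. We write
$\langle f,g\rangle_w:=\sum_vw_vf_vg_v$ and $\osc_e(f):=\max_{v\in e}f_v-\min_{v\in e}f_v$. The
\emph{discrepancy ratio} of $f\ne0$ is
\[
\D_w(f):=\frac{\sum_ew_e\osc_e(f)^2}{\langle f,f\rangle_w}.
\]
The \emph{procedural minimizers} of~\cite{CLTZ18} start with $f_1=\one$. For $k\ge2$, the value
$\gamma_k$ is the minimum of $\D_w$ on the orthogonal complement of $f_1,\dots,f_{k-1}$, and $f_k$
attains it.

\begin{definition}[Covering Instance]
A covering instance consists of a finite probability space $(\Omega,\mu)$ with full support and a
random subset $\bC\subseteq\Omega$, called the \emph{cloud}. Both distributions are listed
explicitly, with rational probabilities. For $A\subseteq\Omega$, let
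$\hit(A):=\Pr[\bC\cap A\ne\emptyset]$.
\end{definition}

Every distribution we construct is generated by a constant number of draws from explicit
distributions, so it can be listed in polynomial time. As usual, we suppress the exponentially
small additive error incurred in solving a semidefinite program.

\section{Overview of Results}

\subsection{Approximation Algorithm}

\begin{theorem}[Approximate Procedural Minimizers]\label{thm:alg}
Let $H$ have rank $r$, let $2\le k\le|V|$, and let $f_1,\dots,f_{k-1}$ be given orthonormal
vectors. Let $\gamma$ be the minimum of $\D_w$ on their orthogonal complement. In polynomial time
one can compute a number $\sigma$ with $\sigma\le\gamma\le(2\ln r+2)\sigma$. With high
probability, one can also find $f\neq0$ in this complement with $\D_w(f)\le(2\ln r+3)\gamma$.
\end{theorem}

The relaxation charges each hyperedge for its smallest enclosing ball, where~\cite{CLTZ18} charges
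for its diameter.

\subsection{Hardness via Covering}

\begin{theorem}[Hardness of the Spectral Gap]\label{thm:main}
For every $\eta>0$ there is $r_0$ such that the following holds for all fixed $r\ge r_0$ and
$k\ge2$. Given an edge-weighted $r$-uniform hypergraph and a number $a>0$, it is NP-hard to
distinguish between
\begin{description}
\item[\yes:] $\gamma_k\le a$;
\item[\no:] $\gamma_k\ge(2-\eta)\,a\ln r$.
\end{description}
On these instances the first $k-1$ procedural minimizers always span the indicator vectors of the
connected components, so $\gamma_k$ does not depend on how they are chosen.
\end{theorem}

The reduction starts from the following problem.

\begin{theorem}[Covering Gap]\label{thm:cover}
There is a constant $C$ such that for every integer $\Lambda\ge2$ there are rationals
$\delta,\rho$ with $\Lambda^{-C}\le\delta\le\min\{\rho,1/\Lambda\}$ for which it is NP-hard to
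distinguish the following cases, given a covering instance with $|\bC|\le\Lambda^C$.
\begin{description}
\item[\yes:] Some $S$ has $\mu(S)=\delta$ and $\hit(S)\le\rho$.
\item[\no:] Every $A$ with $\mu(A)\ge\delta/\Lambda$ has $\hit(A)\ge\Lambda\rho$.
\end{description}
\end{theorem}

\noindent\textbf{Where the Factor Comes From.}
A vertex of our hypergraph is a large multiset of elements of $\Omega$, which we call
\emph{particles}. We show that it suffices to consider additive functions $\sum_i\vp(x_i)$. The
main hyperedge offers two options for each of $M$ particles and makes $r$ random selections. If
$\vp=\one_S$ and $M\delta\ll1$, then usually at most one particle matters, and the number of
selections is irrelevant. If $\vp$ is spread out, the $r$ values behave like independent
Gaussians, which costs a factor $2\ln r$. In the \no{} case, the clouds penalize every $\vp$ that
is not spread out.

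\subsubsection{Discussion}
The threshold is asymptotic in $r$, and we do not determine it for any particular small rank. Our
results concern the spectral parameters. We do not remove SSEH from the hardness result for
$\phi_H$ in \cite[Theorem~7.3]{CLTZ18}.

\subsection{Organization}
Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:gap} derives
Theorem~\ref{thm:main} from Theorem~\ref{thm:cover}, which is proved in Section~\ref{sec:cover}.

\section{Approximation Algorithm for Procedural Minimizers}\label{sec:alg}

The program has a vector $g_v$ for each vertex and a center $c_e$ for each hyperedge.

\begin{SDP}\label{sdp}
Minimize $\sum_e4w_e\max_{v\in e}\|g_v-c_e\|^2$ subject to
\[
\sum_vw_v\|g_v\|^2=1,\qquad\sum_vw_vf_i(v)\,g_v=0\quad(i<k).
\]
\end{SDP}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\sigma$ be the value of SDP~\ref{sdp}. A normalized minimizer of $\D_w$, with $c_e$ the
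midpoint of its range on $e$, is a one-dimensional solution. Hence $\sigma\le\gamma$.

Set $f(v):=\langle g_v,z\rangle$ for a standard Gaussian vector $z$. Then $f$ is orthogonal to
each $f_i$, and $\osc_e(f)\le2\max_{v\in e}|\langle g_v-c_e,z\rangle|$. A standard normal variable
has square larger than $y$ with probability at most $e^{-y/2}$. Also
$\int_0^\infty\min\{1,re^{-y/2}\}\,dy=2\ln r+2$. So the numerator $N_f$ of $\D_w(f)$ satisfies
\[
\E N_f\le B:=(2\ln r+2)\sigma .
\]
The denominator $U_f$ has $\E U_f=1$. Since $N_f\ge\gamma U_f$, we get $\gamma\le B$.

If $B=0$, then $N_f=0$ almost surely and we are done. Otherwise let $\ve:=1/(2\ln r+2)$, and let
$\mathcal G$ be the event $N_f\le(1+\ve)BU_f$. The bound on $\E N_f$ gives
$\E[U_f\one_{\mathcal G^c}]\le1/(1+\ve)$, so $\E[U_f\one_{\mathcal G}]\ge\ve/2$. As $U_f$ is a sum
of squares of centered Gaussians, $\E U_f^2\le3$. By Cauchy--Schwarz,
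$\Pr[\mathcal G]\ge\ve^2/12$. We repeat the rounding and keep the best vector.
\end{proof}

\section{Hardness of the Spectral Gap}\label{sec:gap}

In this section $r$ is large, and $o(1)$ refers to $r\to\infty$, uniformly over instances. Put
$\ell:=\lceil\ln r\rceil$ and take an instance from Theorem~\ref{thm:cover} with
$\Lambda:=\ell^8$. Let $M:=\lfloor1/(\delta\ell)\rfloor$, so that
\[
M\ge\ell^7,\qquad\frac1{2\ell}\le M\delta\le\frac1\ell .
\]
Let $t\ge M$ be a constant depending on $r$, to be fixed in Lemma~\ref{lem:linear}. Let $\cX$ be
the set of multisets of $t$ particles, and let $\pi$ be the law of $t$ independent samples from
$\mu$. Functions on $\cX$ are symmetric functions on $\Omega^t$.

\subsection{The Tests}

Each test produces a random subset of $\cX$. Below, $a$ and $a_{i,b}$ are independent samples from
$\mu$, and $x$ is a tuple of further samples that brings the number of particles to $t$.
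\begin{description}
\item[Test 1] (weight $1/(2M)$). Draw $a_{i,0},a_{i,1}$ for $i\le M$, and fair bits $b_{ij}$ for
$i\le M$, $j\le r$. Put $y_j:=(a_{i,b_{ij}})_{i\le M}$. Output $\{(x,y_j):j\le r\}$.
\item[Test 2] (weight $\delta/(\rho\ell)$). Output $\{(x,c):c\in\bC\cup\{a\}\}$.
\item[Test 3] (weight $\delta/\ell$). Let $\bC'$ consist of $\lceil\Lambda/\delta\rceil$
independent samples. Output $\{(x,c):c\in\bC'\cup\{a\}\}$.
\end{description}
All these sets have at most $r$ elements, because $\Lambda^C$ and $\Lambda/\delta$ are
polylogarithmic in $r$. For $F:\cX\to\R$, let $\cE(F)$ be the weighted sum over the three tests of
$\E\osc(F)^2$. Define
\[
g:=\min_{F\text{ non-constant}}\frac{\cE(F)}{\Var_\pi F}.
\]
For $\vp:\Omega\to\R$, let $Q(\vp)$ be the value of $\cE$ on the additive function
$\sum_i\vp(x_i)$. It does not depend on $t$.

\begin{lemma}[Completeness]\label{lem:complete}
In the \yes{} case, $g\le(1+o(1))/t$.
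\end{lemma}

\begin{proof}
Take $F=\sum_i\one_S(x_i)$, which has variance $t\delta(1-\delta)$. In Test~1 the oscillation is
at most the number of samples $a_{i,b}$ in $S$. This number has second moment at most
$2M\delta(1+2M\delta)$. In the other tests the oscillation is at most $1$, and in Test~2 it is
non-zero with probability at most $\rho+\delta\le2\rho$. Hence $\cE(F)\le\delta(1+5/\ell)$.
\end{proof}

\subsection{Soundness for Additive Functions}

\begin{fact}[Kolmogorov's Lower Bound {\cite[Lemma~8.1]{LT91}}]\label{fact:kol}
For every $\eta>0$ there are $K,\ve>0$ with the following property. Let $X_i$ be independent
centered variables with $|X_i|\le\tau$ and total variance $V$. If $s\ge K\sqrt V$ and
$s\tau\le\ve V$, then $\Pr[\sum_iX_i>s]\ge\exp(-(1+\eta)s^2/(2V))$.
\end{fact}

\begin{lemma}\label{lem:additive}
In the \no{} case, $Q(\vp)\ge(2-o(1))\ln r\cdot\Var_\mu\vp$ for every $\vp$.
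\end{lemma}

\begin{proof}
Assume $\E\vp=0$ and $\E\vp^2=1$. Put $\tau:=\sqrt{M/\ell^3}\ge\ell^2$.

\medskip\noindent\textbf{Case 1: $\E[\vp^2\one_{|\vp|>\tau}]\ge1/\ell$.}
For $s\ge\tau^2/4$, the set $A_s:=\{\vp^2>s\}$ has measure at most $4/\tau^2\le8\ell^4\delta$. If
$\mu(A_s)\ge\delta/\Lambda$, then $\hit(A_s)\ge\Lambda\rho$. Otherwise $\bC'$ meets $A_s$ with
probability at least $\Lambda\mu(A_s)/(2\delta)$. In both cases
\[
\frac\delta{\rho\ell}\hit(A_s)+\frac\delta\ell\Pr[\bC'\cap A_s\ne\emptyset]
\ \ge\ \frac{\Lambda}{8\ell^5}\,\mu(A_s).
\]
With probability at least $3/4$ we have $|\vp(a)|\le2$. On this event, if the maximum of $|\vp|$
on $\bC$ or $\bC'$ exceeds $\tau/2$, then the oscillation in the corresponding test is at least
half of that maximum. Therefore
\[
Q(\vp)\ge\frac3{16}\cdot\frac{\Lambda}{8\ell^5}\int_{\tau^2/4}^\infty\mu(A_s)\,ds
\ge\frac3{16}\cdot\frac{\ell^3}8\cdot\frac3{4\ell}\ge2\ell .
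\]

\noindent\textbf{Case 2: $\E[\vp^2\one_{|\vp|>\tau}]<1/\ell$.}
Up to a common shift, the $r$ values in Test~1 are $\sum_i\pm\xi_i$, with independent signs and
$\xi_i:=(\vp(a_{i,0})-\vp(a_{i,1}))/2$. Let $\xi_i'$ equal $\xi_i$ if both values of $\vp$ lie in
$[-\tau,\tau]$, and $0$ otherwise. The squared oscillation is convex. So averaging over the signs
at the remaining indices shows that replacing $\xi$ by $\xi'$ does not increase its expectation.

We have $\mu(|\vp|>\tau)\le\tau^{-2}$ and $|\E[\vp\one_{|\vp|\le\tau}]|\le1/\tau$. Hence
$\E\xi_i'^2=1/2-o(1)$. The sum $V:=\sum_i\xi_i'^2$ has variance at most $M\tau^2=M^2/\ell^3$.
Thus $V=(1/2+o(1))M$ with probability $1-o(1)$.

Condition on such a choice of the samples. Fix $\eta\in(0,1)$ and let
$s:=\sqrt{2(1-\eta)V\ln r}$. Then $s\tau/V=O(1/\ell)$, so Fact~\ref{fact:kol} applies. Each of the
$r$ independent sums exceeds $s$ with probability at least $r^{-1+\eta^2}$, and is below $-s$ with
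the same probability. The oscillation is therefore at least $2s$ with probability $1-o(1)$. This
gives
\[
Q(\vp)\ge(1-o(1))\,\frac1{2M}\cdot8(1-\eta)\frac M2\ln r=(2-2\eta-o(1))\ln r .
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Soundness for All Functions}

\begin{lemma}[Linearization]\label{lem:linear}
Suppose that $0<\kappa\le2\ell$ and $Q(\vp)\ge\kappa\Var_\mu\vp$ for all $\vp$. If $t$ is large
enough in terms of $r$ alone, then $g\ge(1-1/\ell)\kappa/t$.
\end{lemma}

\begin{proof}
Fix $F$, and let $F_n$ be its conditional expectation given the first $n$ particles. For
$0\le n<t$ and $x\in\Omega^n$, define
\[
\vp_x(c):=F_{n+1}(x,c)-F_n(x),\qquad d_n:=\E_x\Var_\mu\vp_x .
\]
Then $\Var F=\sum_nd_n$. By symmetry, $\vp_x$ is the average of $\vp_{(x,x')}$ over
$x'\in\Omega$, so $d_n$ is non-decreasing. Test~3 resamples one particle, which gives
\begin{equation}\label{eq:dlast}
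d_{t-1}\le(\ell/\delta)\,\cE(F).
\end{equation}

For $n\le t-M$ and $y\in\Omega^M$, write
\[
F_{n+M}(x,y)=F_n(x)+\sum_{i\le M}\vp_x(y(i))+R(x,y).
\]
By symmetry, $\vp_x(y(i))$ is the conditional expectation of $F_{n+M}-F_n$ given $x$ and $y(i)$.
These $M$ terms are orthogonal to one another and to $R$. Hence
\[
\E R^2=\sum_{i=0}^{M-1}d_{n+i}-Md_n\le M(d_{n+M-1}-d_n).
\]

In each test, average $F$ over all but $n$ of the padding particles. By convexity this does not
increase the cost. In Tests~2 and~3 the resulting oscillation is exactly that of $\vp_x$. In
Test~1 it differs from the oscillation of the additive function by at most
$2\max_j|R(x,y_j)|$. Each $y_j$ has law $\mu^M$, so this error has second moment at most
$4r\E R^2$. Minkowski's inequality now gives
\[
\sqrt{\kappa d_n}\le\sqrt{\E_xQ(\vp_x)}\le\sqrt{\cE(F)}+\sqrt{2r(d_{n+M-1}-d_n)} .
\]
Take the Euclidean norm over $0\le n\le t-M$. The differences sum to at most $Md_{t-1}$, and so do
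the omitted terms $d_n$. Thus
\[
\sqrt{\kappa\Var F}\le\sqrt{t\,\cE(F)}+\sqrt{2rMd_{t-1}}+\sqrt{\kappa Md_{t-1}} .
\]
By \eqref{eq:dlast}, the last two terms are at most $\sqrt{\cE(F)}$ times a constant depending
only on $r$. They are negligible for large $t$.
\end{proof}

\subsection{Constructing the Hypergraph}

It remains to make the hypergraph uniform and its vertex weights nearly proportional to $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\cE(F)=\sum_ew_e\osc_e(F)^2$, and put
$\Delta:=\max_x\pi(x)^{-1}\sum_{e\ni x}w_e$ and $K:=\ell\Delta$. Since
$\osc_e(F)^2\le2\sum_{x\in e}F(x)^2$, we have $g\le2\Delta$.

The hypergraph $H$ has vertex set $\cX\times[r]$. For each $e$ it has one hyperedge of size $r$
and weight $w_e$ whose projection to $\cX$ is $e$. For each $x$ it also has the hyperedge
$\{x\}\times[r]$, of weight $K\pi(x)$. The weight of $(x,i)$ lies between $K\pi(x)$ and
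$(K+\Delta)\pi(x)$. Hence
\[
rK\Var f\le\min_{c\in\R}\|f-c\one\|_w^2\le r(K+\Delta)\Var f,
\]
where the variance is taken under $\pi$ times the uniform measure. Functions lifted from $\cX$
show that $\gamma_2(H)\le g/(rK)$.

Conversely, given $f$, let $F(x):=f(x,1)$, and let $\omega(x)$ be the oscillation of $f$ on
$\{x\}\times[r]$. The numerator of $\D_w(f)$ is $\cE'+K\E_\pi\omega^2$, where $\cE'$ comes from
the hyperedges of the first kind. By Minkowski's inequality,
\[
\sqrt{\cE(F)}\le\sqrt{\cE'}+2\sqrt{\Delta\E\omega^2},\qquad
\sqrt{\Var f}\le\sqrt{\Var F}+\sqrt{\E\omega^2}.
\]
Using $g\le2\Delta$ and then Cauchy--Schwarz,
\[
g\Var f\le\Bigl(\sqrt{\cE'}+4\sqrt{\Delta\E\omega^2}\Bigr)^2
\le(1+16/\ell)(\cE'+K\E\omega^2).
\]
Thus $rK\gamma_2(H)=(1-o(1))g$. Lemmas~\ref{lem:complete}, \ref{lem:additive}
and~\ref{lem:linear} now prove the theorem for $k=2$.

For $k>2$, add $k-2$ new components, each a single hyperedge of size $r$. Test~3 makes $H$
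connected, so the first $k-1$ minimizers span the indicators of the components. Then $\gamma_k$ is
the least spectral gap of a component. A single hyperedge has gap at least $4/r$, whereas
$\gamma_2(H)\le2/(r\ell)$. So $\gamma_k=\gamma_2(H)$.
\end{proof}

\section{Hardness of the Covering Problem}\label{sec:cover}

We prove Theorem~\ref{thm:cover}. Fix a sufficiently large absolute constant $q$ that is a power
of $4$. Let $\F:=\F_q$, let $\Tr:\F\to\F_2$ be the trace, and put $\lambda:=4/(\sqrt q-1)$. We
reduce from $q$-colorability of a graph $G$. After adding isolated vertices, we identify the
vertices of $G$ with the subsets of $[m]$. Polynomial size then means $2^{O(m)}$.

\subsection{Rank-One Directions that Expand}

\begin{fact}[\cite{GS96,SAKSD01}]
For each $j\ge1$ there is a function field over $\F$ of genus at most $q^{j/2}$, with a rational
place $P_\infty$ and $N=q^{j/2}(\sqrt q-1)$ further rational places. For $d<N$, a generator matrix
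of the code obtained by evaluating the Riemann--Roch space $\mathcal L(dP_\infty)$ at these $N$
places can be computed in time polynomial in $N$.
\end{fact}

Take the least $j$ with $q^{j/2}\ge m$, so that $N\le qm$, and take $d=2q^{j/2}$. By
Riemann--Roch the code has dimension at least $m$. Keep $m$ rows of a systematic generator matrix.
The resulting columns $a_1,\dots,a_N\in\F^m$ include the standard basis. Let
$X\subseteq\F^{m\times m}$ be the span of the matrices $a_ia_i^{\mathsf T}$. We use three
properties.
\begin{enumerate}
\item[(X1)] $X$ has dimension at most $N=O(m)$ and contains all diagonal matrices.
\item[(X2)] A non-zero linear functional on $X$ vanishes on at most $\lambda N$ of the
$a_ia_i^{\mathsf T}$. Indeed, its values are those of a non-zero function in
$\mathcal L(2dP_\infty)$, and $2d=\lambda N$.
\item[(X3)] Every minor of $A+t\,a_ia_i^{\mathsf T}$ is an affine function of $t$.
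\end{enumerate}

\noindent\textbf{Vanishing on the Cube.}
A \emph{cube point} is a pair $(A,B)\in X^2$ of diagonal $0/1$ matrices, that is, a pair of
vertices of $G$. Let $[A]_S$ be the principal minor indexed by $S$, with $[A]_\emptyset=1$. On
diagonal matrices these are the multilinear monomials. So every function on the cube points has a
unique extension of the form $\sum_{S,T}c_{S,T}[A]_S[B]_T$. Let $\adj(A,B)$ be the extension of
the adjacency function of $G$.

Define $Z:X^2\to\F^K$ as follows. Its first two coordinates are zero. The others list the
polynomials $A_{ii}^2-A_{ii}$ and $B_{ii}^2-B_{ii}$, together with a basis for the span of the
off-diagonal entries of $A$ and $B$, viewed as linear forms on $X^2$. Then $Z$ vanishes at the
cube points, and $K=O(m)$ by (X1). Let $\cP_j$ be the span of the products of at most $j$ minors,
not necessarily principal, of $A$ or $B$.

\begin{lemma}\label{lem:null}
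Let $R$ be a linear combination of products $[A]_S[A]_{S'}[B]_T$ and $[A]_S[B]_T[B]_{T'}$. If $R$
vanishes at all cube points, then $R=\sum_{l\ge3}Z_lh_l$ with $h_l\in\cP_4$.
\end{lemma}

\begin{proof}
For $i\in S$, expansion along row $i$ shows that
$[A]_S-A_{ii}[A]_{S\setminus i}\in\sum_lZ_l\cP_1$. Work modulo $\sum_lZ_l\cP_3$. For $i\in S'$ we
have $[A]_S[A]_{S'}\equiv A_{ii}[A]_S[A]_{S'\setminus i}$. If $i\notin S$, this is congruent to
$[A]_{S\cup i}[A]_{S'\setminus i}$. If $i\in S$, it is congruent to
\[
A_{ii}^2[A]_{S\setminus i}[A]_{S'\setminus i}\equiv
A_{ii}[A]_{S\setminus i}[A]_{S'\setminus i}\equiv[A]_S[A]_{S'\setminus i}.
\]
Iterating gives $[A]_S[A]_{S'}\equiv[A]_{S\cup S'}$, and likewise for $B$. So modulo
$\sum_lZ_l\cP_4$, the function $R$ has the form $\sum c_{S,T}[A]_S[B]_T$. This sum vanishes at the
cube points, and hence is zero.
\end{proof}

\noindent\textbf{Lines.}
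Let $Y:=X\times X\times\F^K$, which has polynomial size. A \emph{random direction} is
\[
v=(\tau\,a_ia_i^{\mathsf T},\ \tau'a_{i'}a_{i'}^{\mathsf T},\ z),
\]
where $i,i'\in[N]$, $\tau,\tau'\in\F$ and $z\in\F^K$ are independent and uniform. For $t\ne0$, the
direction $tv$ has the same law as $v$. Let $Wf(y):=\E_vf(y+v)$ for real functions $f$ on $Y$. By
(X2), each non-trivial additive character of $Y$ is an eigenfunction of $W$ with eigenvalue in
$[0,\lambda]$. With respect to the uniform measure, we therefore have
\begin{equation}\label{eq:mix}
\langle f,Wf'\rangle\le\E f\,\E f'+\lambda\|f\|_2\|f'\|_2 .
\end{equation}
A function $\Psi:Y\to\F$ has \emph{degree at most $d$ along $v$} if, for every $y$, the map
$t\mapsto\Psi(y+tv)$ is given by a polynomial of degree at most $d$.

\begin{lemma}[Distance]\label{lem:dist}
If $\Psi\not\equiv0$ has degree at most $35$ along a random direction with probability at least
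$0.9$, then $\Psi$ is non-zero on at least half of $Y$.
\end{lemma}

\begin{proof}
Let $U$ be the support, of density $\alpha>0$. For $y\in U$ we have
$W\one_U(y)\ge0.9(1-\frac{35}{q-1})\ge0.8$. By \eqref{eq:mix},
$0.8\alpha\le\alpha^2+\lambda\alpha$.
\end{proof}

\subsection{Local Correction}

Let $e=(v,t_1,\dots,t_6)$ consist of a random direction and random distinct non-zero elements of
$\F$. Put $P_e\Phi(y):=\sum_i\kappa_i\Phi(y+t_iv)$, where the $\kappa_i$ are the coefficients that
recover the value at $0$ of a polynomial of degree at most $5$ from its values at the $t_i$. Put
$L_e\Phi:=\Phi-P_e\Phi$. These operators are combinations of translations, so they all commute.

\begin{lemma}\label{lem:ltc}
Suppose $\Pr_{y,e}[L_e\Phi(y)\ne0]\le\ve\le10^{-6}$. Then $\Phi$ can be changed on at most a
$4\ve$ fraction of $Y$ so that $\Pr_e[L_e\Phi\not\equiv0]\le48\ve$.
\end{lemma}

\begin{proof}
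Let $b(y):=\Pr_e[L_e\Phi(y)\ne0]$, and call $y$ \emph{heavy} if $b(y)\ge1/14$. As long as there is
a heavy $y$ at which $P_e\Phi(y)$ takes one value with probability at least $27/28$, reset
$\Phi(y)$ to that value. This lowers $b(y)$ by at least $1/28$.

A check with $v=0$ never fails. Any other check involves seven distinct points, and its law is the
same seen from each of them. So the probability that a random check fails and involves $y$ is
$7b(y)/|Y|$. Each step therefore lowers $\E b$ by at least $1/(4|Y|)$, and the process stops
within $4\ve|Y|$ steps.

Consider the final $\Phi$, and let $U$ be its set of heavy points, of density $\alpha\le14\ve$. At
$y\in U$, two independent predictions $P_e\Phi(y)$ and $P_{e'}\Phi(y)$ differ with probability at
least $1/28$. Since $P_e-P_{e'}=P_eL_{e'}-P_{e'}L_e$, they differ with probability at most
$12\,Wb(y)$. Hence
\begin{equation}\label{eq:heavy}
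Wb\ge1/336\quad\text{on }U.
\end{equation}

Fix $e$, and let $V_e$ be the support of $L_e\Phi$, of density $\ve_e$. Suppose $y\in V_e$ and
none of the seven points of this check is heavy. With probability at least $1/2$ over $e'$, the
function $L_{e'}\Phi$ vanishes at all seven. Then $L_{e'}L_e\Phi(y)=L_eL_{e'}\Phi(y)=0$, so one of
the six points $y+t_i'v'$ lies in $V_e$. Thus $W\one_{V_e}(y)\ge1/12$, and \eqref{eq:mix} gives
\[
\ve_e\le7\alpha+12\ve_e(\ve_e+\lambda).
\]
Call $e$ \emph{good} if $\ve_e\le1/48$. Then $e$ is good with probability at least $1-48\ve$, and
every good $e$ has $\ve_e\le14\alpha$.

Let $b'(y):=\Pr_e[e\text{ is good and }y\in V_e]$. Then $\E b'\le14\alpha$ and $b\le b'+48\ve$. By
\eqref{eq:heavy}, $Wb'\ge1/672$ on $U$. Using \eqref{eq:mix} and $0\le b'\le1$,
\[
\alpha/672\le\langle\one_U,Wb'\rangle\le\alpha(14\alpha+4\lambda).
\]
For $\lambda\le10^{-4}$ this forces $\alpha=0$. So $V_e$ is empty for every good $e$.
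\end{proof}

\subsection{A Constraint System on Lines}

The unknown is a table $\Phi:Y\to\F$. For $j=1,2$, let $\partial_j\Phi(A,B,u)$ be the change in
$\Phi$ when $1$ is added to the $j$-th coordinate of $u$. A random constraint picks a uniform
$y=(A,B,u)$ and one of the following three equations, each with probability $1/3$.
\begin{enumerate}
\item[(C1)] $L_e\Phi(y)=0$, for a random $e$.
\item[(C2)] $\partial_1\Phi(A,B,u)=\partial_1\Phi(A,B+B',u)$, for a uniform $B'\in X$.
\item[(C3)] $\partial_2\Phi(y)\bigl(\partial_1\Phi(A,B,u)-\partial_1\Phi(B,A,u)\bigr)-\adj(A,B)
=\Phi(A,B,u+Z(A,B))-\Phi(y)$.
\end{enumerate}
After adding dummy queries, each constraint has seven queries, each uniform in $Y$. Regard their
values as separate variables. Each equation determines one value from the other six, so it has
exactly $q^6$ solutions.

\begin{lemma}\label{lem:csp}
If $G$ is $q$-colorable, then some $\Phi$ satisfies all constraints and has degree at most $5$
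along every possible direction $v$. Otherwise every $\Phi$ violates a random constraint with
probability at least a constant $\ve_1=\ve_1(q)>0$.
\end{lemma}

\begin{proof}
Extend a proper coloring with values in $\F$ to $f(A)=\sum_Sc_S[A]_S$. Let $f'(A,B)$ extend the
function that equals $1/(f(A)-f(B))$ on edges and $0$ at other cube points. Apply
Lemma~\ref{lem:null} to $R=f'(A,B)(f(A)-f(B))-\adj(A,B)$, and set
\[
\Phi(A,B,u):=u_1f(A)+u_2f'(A,B)+\sum_{l\ge3}u_lh_l(A,B).
\]
By (X3), this has degree at most $5$ along every $v$. All constraints hold.

Conversely, suppose a table violates a random constraint with probability $\ve$, sufficiently
small in terms of $q$. Let $\Phi$ be its correction from Lemma~\ref{lem:ltc}. Since the queries
are uniform, $\Phi$ violates (C2) and (C3) with probability $O(\ve)$. Also, $\Phi$ has degree at
most $5$ along $v$ except with probability $O(q^6\ve)$.

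We use the fact that a function on $\F^j$ with degree at most $d_i$ along the $i$-th axis, for
each $i$, is a polynomial with those individual degree bounds. In particular, degree is
subadditive in the direction. With probability at least $q^{-2}$ we have $\tau=\tau'=0$. So $\Phi$
has degree at most $5$ along more than half of the vectors $(0,0,z)$. Every $(0,0,z)$ is a sum of
two of these, so $\Phi$ has degree at most $10$ along all of them.

For fixed $B'$, apply Lemma~\ref{lem:dist} to the difference of the two sides of (C2). It either
vanishes identically or is non-zero on half of $Y$. The $B'$ of the first kind form an additive
subgroup of $X$. If this subgroup were proper, (C2) would fail with probability at least $1/4$.
Hence $\partial_1\Phi(A,B,u)$ does not depend on $B$.

Now let $\Psi$ be the difference of the two sides of (C3). With probability at least $0.9$, the
function $\Phi$ has degree at most $5$ along both $v$ and the direction obtained by swapping its
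first two components. For such $v$, the left side of (C3) has degree at most $10$ along $v$. On a
line $y+tv$, write $Z=z_0+tz_1+t^2z_2$. The function
\[
(t,t_1,t_2)\mapsto\Phi\bigl(y+tv+(0,0,z_0+t_1z_1+t_2z_2)\bigr)
\]
has individual degrees at most $5,10,10$. Substituting $t_1=t$ and $t_2=t^2$ shows that $\Psi$ has
degree at most $35$ along $v$. By Lemma~\ref{lem:dist}, $\Psi\equiv0$.

At a cube point $Z=0$, so the right side of (C3) vanishes. It follows that
$A\mapsto\partial_1\Phi(A,0,0)$ gives different values to adjacent vertices. Thus $G$ is
$q$-colorable.
\end{proof}

\subsection{A Constant Covering Gap}

A \emph{variable} is a pair $z=(y,c)\in Y\times\F$, meant to take the value $\Tr(c\,\Phi(y))$. A
\emph{literal} is a pair $(z,b)$ with $b\in\F_2$. For a set $T$ of literals, $|T|$ denotes its
density. We define three random tuples of literals.

Choose a uniform $y$, a random direction $v$, and random distinct $t_1,\dots,t_9\in\F$. Choose
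$c\in\F^9$ uniformly subject to
\begin{equation}\label{eq:dual}
\textstyle\sum_ic_it_i^j=0\qquad(0\le j\le5),
\end{equation}
and choose $b\in\F_2^9$ uniformly subject to $\sum_ib_i=0$. With $z_i:=(y+t_iv,c_i)$, put
\[
\bI:=\bigl((z_i,b_i)\bigr)_{i\le9},\qquad\bJ:=\bigl((z_i,b_i+1)\bigr)_{i\le9}.
\]
Given the $t_i$, any two of the $c_i$ are independent and uniform. In particular, each entry of
$\bI$ and $\bJ$ is a uniform literal. For the third tuple, choose a random constraint with queries
$y_1,\dots,y_7$, and a uniform solution $(s_1,\dots,s_7)$ of its equation. Let $\bK$ list the $7q$
literals $((y_j,c),\Tr(cs_j))$. With $\theta:=2^{-9}/(7q)$, define
\[
\val(T):=\Pr[\bI\subseteq T]+\Pr[\bJ\cap T=\emptyset]+\theta\Pr[\bK\subseteq T],
\qquad v_0:=2^{-7}+\theta q^{-6}.
\]

\begin{lemma}\label{lem:val}
If $G$ is $q$-colorable, then for some $T$ with $|T|=1/2$ these three probabilities are $2^{-8}$,
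$2^{-8}$ and $q^{-6}$. Otherwise every $T$ satisfies
\[
\val(T)\le v_0-\ve_2+(2|T|-1)^2,\qquad\text{where }\ve_2:=\theta q^{-6}\ve_1 .
\]
\end{lemma}

\begin{proof}
For the first claim, take the literals that are true for the table in Lemma~\ref{lem:csp}. By
\eqref{eq:dual}, the true values of $z_1,\dots,z_9$ sum to zero.

For the second claim, define
\[
\nu(z):=\one_T(z,0)+\one_T(z,1)-1,\qquad\beta(z):=\one_T(z,0)-\one_T(z,1).
\]
Then $\bar\nu:=\E\nu=2|T|-1$. The quantity $\iota:=\E\nu^2=1-\E|\beta|$ is the fraction of
\emph{improper} variables, those with no literal or both literals in $T$. Averaging over $b$ gives
\begin{equation}\label{eq:expand}
\Pr[\bI\subseteq T]+\Pr[\bJ\cap T=\emptyset]
=2^{-8}\Bigl(1+\E\prod_{i\le9}\beta(z_i)+\sum_{R}\E\prod_{i\in R}\nu(z_i)\Bigr),
\end{equation}
where $R$ ranges over the $255$ non-empty subsets of $[9]$ of even size. The term with $\beta$ is
at most $1-\iota$. We claim that every such $R$ satisfies
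\begin{equation}\label{eq:R}
\Bigl|\E\prod_{i\in R}\nu(z_i)\Bigr|\le2^{-9}\iota+\bar\nu^2 .
\end{equation}

\noindent\textbf{Few Improper Variables.}
Suppose $\iota\le2^{-10}$. Keep two of the factors, and apply \eqref{eq:mix} to
$y\mapsto\E_c|\nu(y,c)|$. The left side of \eqref{eq:R} is at most
$\iota^2+\lambda\iota\le2^{-9}\iota$.

\medskip\noindent\textbf{Many Improper Variables.}
Suppose $\iota>2^{-10}$. Fix $y$ and $v$, and let $h(t,c):=\nu(y+tv,c)$. For a polynomial $\chi$
of degree at most $5$, put
\[
\hat h(\chi):=\E_{t,c}\,h(t,c)(-1)^{\Tr(c\chi(t))},\qquad
\zeta(\chi):=\hat1(\chi)=\Pr_t[\chi(t)=0].
\]
For $\chi\ne0$ we have $\zeta(\chi)\le5/q$. Let $(t_i,c_i)_{i\le n}$ be independent and uniform,
and let $\mathcal R_n$ be the event \eqref{eq:dual}. By orthogonality of characters,
\begin{equation}\label{eq:fourier}
q^6\,\E\Bigl[\one_{\mathcal R_n}\prod_{i\le n}h_i(t_i,c_i)\Bigr]
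=\sum_\chi\prod_{i\le n}\hat h_i(\chi)
\end{equation}
for any functions $h_i$. In particular $q^6\Pr[\mathcal R_n]=1+O(q^{-2})$ for $n=8,9$. Since
$|h|\le1$, the case $n=8$ also gives $\sum_\chi\hat h(\chi)^8\le2$.

Now take $n=9$. The $t_i$ are distinct with probability $1-O(1/q)$, and given distinct $t_i$ the
event $\mathcal R_9$ has probability exactly $q^{-6}$. So the measure on the left of
\eqref{eq:fourier} is within $O(1/q)$, in total variation, of the law used to define $\bI$. Take
$h_i=h$ for $i\in R$ and $h_i=1$ otherwise. Because $|R|\le8$, the terms with $\chi\ne0$
contribute at most
\[
\frac5q\sum_{\chi\ne0}\bigl(\hat h(\chi)^8+\zeta(\chi)^8\bigr)=O(1/q).
\]
The term $\chi=0$ is $\hat h(0)^{|R|}\le\hat h(0)^2$. By \eqref{eq:mix}, the average of
$\hat h(0)^2$ over $y$ and $v$ is at most $\bar\nu^2+\lambda+1/q$. The constants in $O(\cdot)$ are
absolute, so for large $q$ the left side of \eqref{eq:R} is at most $\bar\nu^2+2^{-19}$. This
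proves \eqref{eq:R}.

\medskip
Consequently \eqref{eq:expand} is at most $2^{-7}-2^{-9}\iota+\bar\nu^2$. To bound the last term
of $\val(T)$, let $\Phi_T(y)$ be some $s\in\F$ with $((y,c),\Tr(cs))\in T$ for all $c$, or $0$ if
there is none. If none of the $7q$ variables in $\bK$ is improper, then $\bK\subseteq T$ forces
$s_j=\Phi_T(y_j)$ for all $j$. By Lemma~\ref{lem:csp},
\[
\Pr[\bK\subseteq T]\le q^{-6}(1-\ve_1)+7q\iota .
\]
The terms in $\iota$ cancel by the choice of $\theta$.
\end{proof}

\begin{lemma}[Constant Gap]\label{lem:const}
There are rational constants $0<\alpha'<\alpha<1$ and $0<p<p'<1$ such that it is NP-hard to
distinguish the following cases, given a covering instance with clouds of constant size.
\begin{description}
\item[\yes:] Some $S$ has $\mu(S)=\alpha$ and $\hit(S)\le p$.
\item[\no:] Every $A$ with $\mu(A)\ge\alpha'$ has $\hit(A)\ge p'$.
\end{description}
\end{lemma}

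\begin{proof}
We use unnormalized masses; dividing by their totals gives the lemma. Choose integers $\Gamma\ge9$
and $L$ such that
\[
(4/\Gamma)^2<\ve_2/2,\qquad\Gamma(1-\kappa)^L\le\ve_2/8,\qquad\text{where }\kappa:=\ve_2/80 .
\]
The elements of $\Omega$ are the literals, with total mass $\Gamma$; the outcomes of $\bI$, with
total mass $1$; and the outcomes of $\bK$, with total mass $\theta$.

An \emph{$\bI$-neighbor} of a literal is a sample of $\bI$ conditioned on a uniformly chosen entry
being that literal. Define a $\bK$-neighbor in the same way, omitting it if the literal never
occurs in $\bK$. With mass $\Gamma$, the cloud is a uniform literal together with $L$ independent
neighbors of each kind. With mass $1$, it is the set of literals in $\bJ$.

If $G$ is $q$-colorable, let $S$ consist of the literals in the set $T$ of Lemma~\ref{lem:val} and
the tuples contained in $T$. Then $\mass(S)=m_0$ and $\hit(S)\le h_0$, where
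\[
m_0:=\Gamma/2+2^{-8}+\theta q^{-6},\qquad h_0:=\Gamma/2+1-2^{-8},\qquad m_0-h_0=v_0-1 .
\]

Suppose $G$ is not $q$-colorable, but $\mass(A)\ge m_0-\ve_2/8$ and $\hit(A)\le h_0+\ve_2/8$. Let
$T_0$ be the set of literals in $A$. Obtain $T$ from $T_0$ by adding each literal whose
$\bI$-neighbor or $\bK$-neighbor lies in $A$ with probability at least $\kappa$. The tuples in $A$
with an entry outside $T$ have mass at most $9\kappa+7q\theta\kappa\le\ve_2/8$. Hence
\begin{align*}
\mass(A)&\le\Gamma|T_0|+\Pr[\bI\subseteq T]+\theta\Pr[\bK\subseteq T]+\ve_2/8,\\
\hit(A)&\ge\Gamma|T|-\ve_2/8+\Pr[\bJ\cap T_0\ne\emptyset].
\end{align*}
These inequalities give $|\Gamma|T|-\Gamma/2|\le2$, so $(2|T|-1)^2<\ve_2/2$. Moreover
$\Pr[\bJ\cap T_0\ne\emptyset]\ge\Pr[\bJ\cap T\ne\emptyset]-9|T\setminus T_0|$. Subtracting the two
inequalities and using $\Gamma\ge9$ gives $\val(T)\ge v_0-\ve_2/2$. This contradicts
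Lemma~\ref{lem:val}.
\end{proof}

\subsection{Amplifying the Gap}

Take an instance from Lemma~\ref{lem:const} and independent clouds $\bC_1,\dots,\bC_j$. Their
\emph{ideal cloud} in $\Omega^s$ consists of all $x$ for which there are $i_1<\dots<i_j$ with
$x_{i_l}\in\bC_l$ for every $l$. The next lemma is proved by the recursion behind the
Sauer--Shelah lemma.

\begin{lemma}\label{lem:sauer}
Let $a(s,j):=\sum_{i<j}\binom si(\alpha')^{s-i}$. In the \no{} case, the ideal cloud meets every
$A\subseteq\Omega^s$ of measure greater than $a(s,j)$ with probability at least $(p')^j$.
\end{lemma}

\begin{proof}
We induct on $s$. The cases $j=0$ and $s=0$ are trivial. For $x\in\Omega$, let
$A_x\subseteq\Omega^{s-1}$ be the slice of $A$ with first coordinate $x$. If some slice has
measure greater than $a(s-1,j)$, apply the inductive hypothesis to it.

Otherwise, let $B$ be the set of $x$ whose slice has measure greater than $a(s-1,j-1)$. Pascal's
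rule gives $a(s,j)=\alpha'a(s-1,j)+a(s-1,j-1)$, so $\mu(B)\ge\alpha'$. Thus $\bC_1$ contains some
$x\in B$ with probability at least $p'$. Apply the inductive hypothesis to $A_x$ and
$\bC_2,\dots,\bC_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix an integer $h$ with $eh(\alpha')^{h-1}\le\alpha^h/4$ and $\alpha^h\le\min\{p,1/2\}$. Choose
$j=O(\log\Lambda)$ with $2^j\ge2\Lambda$ and $(p'/p)^j\ge2\Lambda$. Put $s:=hj$,
$\delta:=\alpha^s$ and $\rho:=p^j$. Then $\Lambda^{-O(1)}\le\delta\le\min\{\rho,1/\Lambda\}$, and
\[
a(s,j)\le(eh)^j(\alpha')^{s-j}\le4^{-j}\delta .
\]

The new space is $(\Omega^s,\mu^s)$. The ideal cloud is a union of $2^{O(j)}$ subcubes, each
fixing $j$ coordinates. Let $\kappa:=2^{-s}4^{-j}\delta$. The new cloud consists of
$\lceil1/\kappa\rceil$ independent samples from each of these subcubes, with the free coordinates
drawn from $\mu$. Its size is $2^{O(j)}=\Lambda^{O(1)}$.

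In the \yes{} case, $S^s$ has measure $\delta$. The new cloud meets it only if every $\bC_l$ meets
$S$, which has probability at most $\rho$.

In the \no{} case, let $\mu^s(A)\ge\delta/\Lambda>2\cdot4^{-j}\delta$. Delete from $A$ every point
that lies in a subcube, fixing $j$ coordinates, on which $A$ has conditional measure less than
$\kappa$. For each choice of coordinates the subcubes partition the space. So the deleted measure
is at most $2^s\kappa=4^{-j}\delta$. By Lemma~\ref{lem:sauer}, the ideal cloud meets what remains
with probability at least $(p')^j$. In that event, $A$ has conditional measure at least $\kappa$
on one of its subcubes, and the new cloud meets $A$ with probability at least $1/2$. Hence
$\hit(A)\ge(p')^j/2\ge\Lambda\rho$.
\end{proof}

\begin{thebibliography}{SAKSD01}
\small
\bibitem[ABSSW25]{ABSSW25} P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan and
S. V. Willumsgaard. Ideals, Gr\"obner bases, and PCPs. Preprint, 2025.
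\bibitem[BS08]{BS08} E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity.
\emph{SIAM J. Comput.} 38(2), 2008.
\bibitem[CLTZ18]{CLTZ18} T-H. H. Chan, A. Louis, Z. G. Tang and C. Zhang. Spectral properties of
hypergraph Laplacian and approximation algorithms. \emph{J. ACM} 65(3), 2018. Numbering follows
arXiv:1605.01483.
\bibitem[DELLM22]{DELLM22} I. Dinur, S. Evra, R. Livne, A. Lubotzky and S. Mozes. Locally testable
codes with constant rate, distance, and locality. \emph{STOC}, 2022.
\bibitem[DkS26]{DkS26} Constant-factor hardness for Densest $k$-Subgraph from a weighted cut gap.
arXiv:2612.14509, 2026.
\bibitem[FLST20]{FLST20} M. Farhadi, A. Louis, M. Singh and P. Tetali. $\lambda_\infty$ \& maximum
variance embedding: measuring and optimizing connectivity of a graph metric. arXiv:2003.05582.
\bibitem[GS96]{GS96} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of
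function fields over finite fields. \emph{J. Number Theory} 61(2), 1996.
\bibitem[Kho06]{Kho06} S. Khot. Ruling out PTAS for graph min-bisection, dense $k$-subgraph, and
bipartite clique. \emph{SIAM J. Comput.} 36(4), 2006.
\bibitem[KS16]{KS16} S. Khot and R. Saket. Hardness of bipartite expansion. \emph{ESA}, 2016.
\bibitem[Lou15]{Lou15} A. Louis. Hypergraph Markov operators, eigenvalues and approximation
algorithms. \emph{STOC}, 2015.
\bibitem[LRV13]{LRV13} A. Louis, P. Raghavendra and S. Vempala. The complexity of approximating
vertex expansion. \emph{FOCS}, 2013.
\bibitem[LT91]{LT91} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer,
1991.
\bibitem[LTW23]{LTW23} L. C. Lau, K. C. Tung and R. Wang. Cheeger inequalities for directed graphs
and hypergraphs using reweighted eigenvalues. \emph{STOC}, 2023.
\bibitem[Mao26]{Mao26} S. Mao. Preprint on Cayley complexes over $\F_2^n$ of polynomial degree,
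2026. Cited from memory, for the idea only.
\bibitem[Ope26]{Ope26} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint,
github.com/openai/math, 2026.
\bibitem[RS96]{RS96} R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with
applications to program testing. \emph{SIAM J. Comput.} 25(2), 1996.
\bibitem[RS10]{RS10} P. Raghavendra and D. Steurer. Graph expansion and the unique games
conjecture. \emph{STOC}, 2010.
\bibitem[RST12]{RST12} P. Raghavendra, D. Steurer and M. Tulsiani. Reductions between expansion
problems. \emph{CCC}, 2012.
\bibitem[SAKSD01]{SAKSD01} K. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth and V. Deolalikar.
A low-complexity algorithm for the construction of algebraic-geometric codes better than the
Gilbert--Varshamov bound. \emph{IEEE Trans. Inform. Theory} 47(6), 2001.
\bibitem[Yos19]{Yos19} Y. Yoshida. Cheeger inequalities for submodular transformations.
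\emph{SODA}, 2019.
\end{thebibliography}

\end{document}
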